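\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem*{claim}{Claim}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Exm}[Thm]{Example}
\numberwithin{equation}{section}
\newcommand{\Cs}{C$^\ast$}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\sd}{^{\ast\ast}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\IB}{\mathbb B}
\newcommand{\IC}{\mathbb C}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\fS}{\mathfrak S}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\ta}{\tilde\alpha}
\newcommand{\Cb}{C_{\mathrm b}}
\newcommand{\Clu}{C^{\mathrm{lu}}_{\mathrm b}}
\newcommand{\Hb}{H^1_{\mathrm b}}
\newcommand{\btimes}{\mathbin{\bar\otimes}}

\title[Amenable \Cs-dynamical systems]{On linear and commutative characterizations of amenable \Cs-dynamical systems}
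\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove that amenability of an action of a locally compact group on a \Cs-algebra depends only on the underlying Banach module: the completely positive maps in the Ozawa--Suzuki characterizations can be replaced by arbitrary bounded linear maps. In the opposite direction, we prove that amenability is always witnessed by asymptotically commuting elements.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Following Zimmer's work in ergodic theory, Anantharaman-Delaroche defined amenability of actions on operator algebras by means of equivariant conditional expectations \cite{AD79}, \cite{AD82}, \cite{AD87}. For commutative algebras, the positivity built into this definition is known to be inessential. Amenability of a group is equivalent to the vanishing of bounded cohomology with dual coefficients \cite{Joh}, and there are similar criteria for actions on measure spaces \cite{BM} and on compact spaces \cite{BNNW}, \cite{Mon}. Behind such results is the fact that an invariant signed mean has an invariant absolute value. A bounded map into a noncommutative algebra has no absolute value, and need not even be a linear combination of positive maps.

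The noncommutative theory reached its present form through the work of Buss--Echterhoff--Willett \cite{BEW}, Bearden--Crann \cite{BC}, and Ozawa--Suzuki \cite{OS}. The main theorem of \cite{OS} states that, for every locally compact group and every \Cs-algebra, amenability is equivalent to the quasi-central approximation property (QAP) and to the approximation property of Exel--Ng \cite{EN}. Further criteria have been obtained in terms of injective operator modules \cite{BC2}, the B\'edos--Conti approximation property and tensor products \cite{BF}, and approximate diagonals in the Haagerup tensor product \cite{Fu}. To our knowledge, every criterion available for general \Cs-algebras uses the multiplication, the order, or the matrix norms.

In this article we sharpen the Ozawa--Suzuki theorem at both ends, with no restriction on the group $G$ or the \Cs-algebra $A$.

First we weaken the hypothesis (Theorem \ref{Thm:main}). The QAP follows as soon as there is an equivariant \emph{bounded linear} projection $L^\infty(G)\btimes A''_\alpha\to A''_\alpha$, of any norm. It also follows from a version of the approximation property in which the maps $F\mapsto\int\xi(g)^\ast F(g)\xi(g)\,dm(g)$ are replaced by arbitrary uniformly bounded linear maps with compact support. No positivity, complete boundedness, or module property is required. As consequences, we extend Johnson's cohomological criterion to all \Cs-dynamical systems, and we show that amenability is invariant under equivariant isomorphisms of Banach spaces (Corollary \ref{Cor:retract}). The remaining requirement, a uniform bound on the maps, cannot be removed (Example \ref{Exm:unbounded}).

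Second we strengthen the conclusion (Section \ref{Sec:comm}). The vectors in the QAP can be chosen so that their coefficients asymptotically commute. For separable systems over second countable exact groups, it follows that an action is amenable exactly when its central sequence algebra receives a unital equivariant \emph{$\ast$-homomorphism} from $C(X)$, for a fixed amenable compact $G$-space $X$. Theorem 4.4 of \cite{OS} provides completely positive maps in its place.

The first result rests on a theorem about bounded equivariant projections onto von Neumann algebras (Section \ref{Sec:proj}), which has well-known precedents without a group action. By work of Pisier, Christensen--Sinclair, and Haagerup, a completely bounded projection onto a von Neumann subalgebra can be replaced by a conditional expectation; see \cite{CS94}, \cite{CS95}, \cite{Pis95}, \cite{Pis20}. For a properly infinite subalgebra, boundedness suffices, because one can average the projection over a type I subfactor. That averaging destroys equivariance, and in our setting equivariance is the whole issue. We instead compress the projection on the left and on the right by two different translates of a sequence of isometries. The resulting maps are not equivariant, but a single positive functional controls all of them. We then use an equivariant version of Haagerup's argument with self-polar forms (\cite{Pis20}, Chapter 23; see also \cite{BMO}). The passage from conditional expectations to the QAP is taken from \cite{OS}.

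\section{Preliminaries}

\subsection{Groups and modules}
We write $G$ for a locally compact group, $m$ for a left Haar measure, and $\Delta$ for the modular function. Let $P_c(G)$ be the set of nonnegative functions in $C_c(G)$ with integral one. For $f\in P_c(G)$, let $\omega_f$ be the corresponding normal state on $L^\infty(G)$, and put $(g\ast f)(h):=f(g^{-1}h)$. Inner products are linear in the second variable.

A \emph{Banach $G$-module} is a Banach space with an action of $G$ by linear isometries; the action need not be continuous. A \emph{$G$-map} is an equivariant linear map. A \emph{$G$-projection} onto an invariant subspace $W$ is a $G$-map into $W$ which is the identity on $W$. The space $\IB(V,W)$ of bounded maps between two modules carries the action $g\cdot T:=gTg^{-1}$.

We write $\Hb(G,W)=0$ if every bounded norm-continuous map $c\colon G\to W$ satisfying $c(gh)=c(g)+g\,c(h)$ has the form $c(g)=gw-w$ for some $w\in W$. This is the vanishing of the first continuous bounded cohomology.

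\subsection{Amenability conditions for \Cs-dynamical systems}
Let $(A,\alpha)$ be a $G$-\Cs-algebra, so that $\alpha$ is point-norm continuous. For $\vp\in A^\ast$ put $g\vp:=\vp\circ\alpha_g^{-1}$. Let $A^\ast_{\mathrm c}$ be the space of those $\vp$ for which $g\mapsto g\vp$ is norm continuous. Its dual is Ikunishi's enveloping von Neumann algebra $A''_\alpha$ (\cite{Ik}; see also \cite{OS}, Section 2.6).

On $A$-valued functions we use the diagonal action
\[(\ta_gF)(h):=\alpha_g(F(g^{-1}h)).\]
The same symbol denotes the diagonal action on $L^\infty(G)\btimes M$ when $G$ acts on a von Neumann algebra $M$. We identify $A$ with the constant functions in the algebra $\Cb(G,A)$ of bounded norm-continuous functions, and $M$ with $1\otimes M$. For $\xi,\eta\in C_c(G,A)$ and $a\in A$, put
\[\ip{\xi,\eta}:=\int_G\xi(g)^\ast\eta(g)\,dm(g),\quad \|\xi\|:=\|\ip{\xi,\xi}\|^{1/2},\quad [\xi,a]:=\xi a-a\xi.\]

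The following is the theorem we are going to improve. The equivalence of its first two conditions is due to Anantharaman-Delaroche \cite{AD82}.

\begin{Thm}[\cite{OS}, Theorems 2.1, 2.13, 3.2 and Remark 2.14]\label{Thm:OS}
For a $G$-\Cs-algebra $(A,\alpha)$, the following are equivalent.
\begin{enumerate}[\upshape(1)]
\item The action is \emph{amenable}: there is a $G$-conditional expectation $L^\infty(G)\btimes A''_\alpha\to A''_\alpha$.
\item There is a $G$-conditional expectation $L^\infty(G)\btimes\cZ(A''_\alpha)\to\cZ(A''_\alpha)$.
\item There is a $G$-conditional expectation $L^\infty(G)\btimes\cZ(A\sd)\to\cZ(A\sd)$.
\item The action has the \emph{QAP}: there is a net $(\xi_i)$ in $C_c(G,A)$ such that $\|\xi_i\|\le1$, $\ip{\xi_i,\xi_i}\to1$ strictly, $\|[\xi_i,a]\|\to0$ for $a\in A$, and $\|\ta_g\xi_i-\xi_i\|\to0$ uniformly on compact subsets of $G$.
\end{enumerate}
\end{Thm}

We call a net as in (4) a \emph{QAP net}. The next definition involves nothing but the Banach $G$-module $A$.

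\begin{Def}\label{Def:LAP}
The action $\alpha$ has the \emph{linear approximation property} if there is a net of bounded linear maps $\Theta_i\colon\Cb(G,A)\to A$ such that
\begin{enumerate}[\upshape(a)]
\item $\sup_i\|\Theta_i\|<\infty$;
\item for each $i$ there is a compact set $K_i\subset G$ with $\Theta_i(F)=0$ whenever $F|_{K_i}=0$;
\item $\Theta_i(a)\to a$ weakly for every $a\in A$;
\item $\|\alpha_g\circ\Theta_i-\Theta_i\circ\ta_g\|\to0$ for every $g\in G$.
\end{enumerate}
\end{Def}

\subsection{Standard forms}
Let $L^2(R)$ be the standard bimodule of a von Neumann algebra $R$ \cite{H75}. Each $\mu\in R_\ast^+$ is represented by a unique vector $\mu^{1/2}$ in the self-dual cone $L^2(R)_+$, and the maps $\xi\mapsto a\xi a^\ast$ preserve this cone. An action $\alpha$ on $R$ is implemented by unitaries $U_g$ satisfying
\[U_g\mu^{1/2}=(g\mu)^{1/2},\qquad U_g(a\xi b)=\alpha_g(a)(U_g\xi)\alpha_g(b).\]
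For $\mu,\nu\in R_\ast^+$, $a\in R$, and $t>0$, put
\begin{align*}
\sigma(\mu,\nu;a)&:=\ip{\mu^{1/2},a\nu^{1/2}a^\ast},\\
K_t(\mu,\nu;a)&:=\inf\{\nu(x^\ast x)+t\mu(yy^\ast): x,y\in R,\ x+y=a\}.
\end{align*}
For positive functionals on a \Cs-algebra $N$, we use these definitions with $R=N\sd$. When $a\in N$, Kaplansky's density theorem allows us to take the infimum over $x,y\in N$.

The formula below is due to Pusz--Woronowicz \cite{PW} (see also \cite{Kos}). We recall its proof, since we need it for functionals which are not faithful.

\begin{Lem}\label{Lem:PW}
One has
\begin{equation}\label{eq:PW}
\sigma(\mu,\nu;a)=\frac1\pi\int_0^\infty K_t(\mu,\nu;a)\,t^{-3/2}\,dt.
\end{equation}
For a \Cs-algebra $N$ and $a\in N$, the function $(\mu,\nu)\mapsto\sigma(\mu,\nu;a)$ on $N^\ast_+\times N^\ast_+$ is concave and weak-$\ast$ upper semicontinuous.
\end{Lem}
\begin{proof}
Assume first that $\mu$ and $\nu$ are faithful. Let $D$ be their relative modular operator, so that $R\nu^{1/2}$ is a core for $D^{1/2}$ and $D^{1/2}y\nu^{1/2}=\mu^{1/2}y$. With $\zeta:=a\nu^{1/2}$, the spectral theorem gives
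\[K_t(\mu,\nu;a)=\inf_\eta\bigl(\|\zeta-\eta\|^2+t\|D^{1/2}\eta\|^2\bigr)=\ip{\zeta,tD(1+tD)^{-1}\zeta}.\]
Hence the right side of \eqref{eq:PW} equals $\ip{\zeta,D^{1/2}\zeta}=\sigma(\mu,\nu;a)$.

In general, let $p$ be the support of $\mu+\nu$. Neither side changes when $(R,a)$ is replaced by $(pRp,pap)$. Indeed, a decomposition of $a$ can be compressed by $p$, and a decomposition $pap=x+y$ yields the decomposition $a=[x+a(1-p)]+[y+(1-p)ap]$ with the same value. Now apply the faithful case to $(\mu+\ve\nu,\nu+\ve\mu)$ on $pRp$ and let $\ve\downarrow0$. The left sides converge by the Powers--St{\o}rmer inequality, and the right sides by dominated convergence.

For the last assertion, each $K_t$ is an infimum of continuous linear functions of $(\mu,\nu)$. Moreover $K_t$ increases with $t$ and is at most $\min\{\nu(a^\ast a),t\mu(aa^\ast)\}$. So the integral in \eqref{eq:PW} is the infimum, over $0<t_0<\dots<t_n$, of
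\[\mu(aa^\ast)\int_0^{t_0}t^{-1/2}dt+\sum_{j=1}^nK_{t_j}(\mu,\nu;a)\int_{t_{j-1}}^{t_j}t^{-3/2}dt+\nu(a^\ast a)\int_{t_n}^\infty t^{-3/2}dt.\]
Each of these functions is concave and upper semicontinuous.
\end{proof}

\subsection{The little Grothendieck inequality}
We use the noncommutative little Grothendieck inequality of Pisier and Haagerup in the following form.

\begin{Thm}[\cite{H85}, Theorem A.1]\label{Thm:GT}
For every bounded linear map $T$ from a \Cs-algebra $N$ to a Hilbert space, there are states $\nu,\nu'$ on $N$ such that
\[\|Tx\|^2\le\|T\|^2\bigl(\nu(x^\ast x)+\nu'(xx^\ast)\bigr)\quad\text{for all }x\in N.\]
\end{Thm}

\section{On bounded equivariant projections}\label{Sec:proj}

In this section $\Gamma$ is a group without topology, acting by $\ast$-automorphisms $\alpha_g$ on a unital \Cs-algebra $N$. We fix a $\Gamma$-invariant \Cs-subalgebra $M\subset N$ which contains the unit and is a von Neumann algebra in its own right.

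\begin{Thm}\label{Thm:proj}
If there is a bounded $\Gamma$-projection $N\to M$, then there is a $\Gamma$-conditional expectation $M'\cap N\to\cZ(M)$.
\end{Thm}

The proof is divided into two lemmas. The point of the first is that $\mu$ does not depend on $g$.

\begin{Lem}\label{Lem:estimate}
Assume that $M$ is abelian or properly infinite, and that there is a bounded $\Gamma$-projection $P\colon N\to M$. Then there are a constant $c$ and linear maps $Q_g\colon N\to M$, $g\in\Gamma$, with $Q_g|_M=\id_M$ and the following property. For each normal state $\vp$ on $M$, there is $\mu\in N^\ast_+$ with $\|\mu\|\le c$ such that
\begin{equation}\label{eq:rowcol}
\vp\bigl(Q_g(x)Q_g(x)^\ast\bigr)\le\mu(xx^\ast),\qquad (g\vp)\bigl(Q_g(x)^\ast Q_g(x)\bigr)\le(g\mu)(x^\ast x)
\end{equation}
for all $g\in\Gamma$ and $x\in N$.
\end{Lem}
\begin{proof}
Replacing $P$ by $x\mapsto\frac12(P(x)+P(x^\ast)^\ast)$, we may assume that $P$ preserves adjoints. Put $c:=\|P\|^2$.

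Suppose that $M$ is abelian, and put $Q_g:=P$. For a character $\chi$ of $M$, the polar decomposition of $\chi\circ P$ gives $\mu_\chi\in N^\ast_+$ with $\|\mu_\chi\|\le c$ and $|\chi(P(x))|^2\le\mu_\chi(x^\ast x)$. The state $\vp$ is a weak-$\ast$ limit of convex combinations of characters. A cluster point $\mu$ of the corresponding combinations of the $\mu_\chi$ satisfies $\vp(P(x)^\ast P(x))\le\mu(x^\ast x)$. Applying this to $x^\ast$ and to $\alpha_g^{-1}(x)$ gives \eqref{eq:rowcol}.

Suppose next that $M$ is properly infinite. Let $\mathcal I$ be the nonempty set of sequences $s=(s_i)_{i=1}^\infty$ of isometries in $M$ with mutually orthogonal ranges. The group acts on $\mathcal I$ by $gs:=(\alpha_g(s_i))_i$. Fix a free ultrafilter $\mathcal U$ on $\mathbb N$. For $s,t\in\mathcal I$ and $x\in N$, define
\[P^{(n)}_{s,t}(x):=\frac1{n^2}\sum_{i,j=1}^ns_i^\ast P(s_ixt_j^\ast)t_j,\qquad P_{s,t}(x):=\lim_{n\to\mathcal U}P^{(n)}_{s,t}(x),\]
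where the limit is ultraweak in $M$. Then
\begin{equation}\label{eq:sym}
P_{s,t}|_M=\id_M,\qquad P_{s,t}(x)^\ast=P_{t,s}(x^\ast),\qquad \alpha_g\circ P_{s,t}=P_{gs,gt}\circ\alpha_g.
\end{equation}

\begin{claim}
For $t\in\mathcal I$ and a normal state $\vp$ on $M$, there is $\mu\in N^\ast_+$ with $\|\mu\|\le c$ such that
\[\vp\bigl(P_{s,t}(x)^\ast P_{s,t}(x)\bigr)\le\mu(x^\ast x)\quad\text{for all }s\in\mathcal I,\ x\in N.\]
\end{claim}
\begin{proof}[Proof of the Claim]
For each $j$, the map $N\ni y\mapsto P(yt_j^\ast)t_j\vp^{1/2}\in L^2(M)$ has norm at most $\|P\|$. Let $\nu_j,\nu_j'$ be the states that Theorem \ref{Thm:GT} associates to it. They do not depend on $s$. By convexity,
\begin{align*}
\|P^{(n)}_{s,t}(x)\vp^{1/2}\|^2&\le\frac1{n^2}\sum_{i,j=1}^n\|P(s_ixt_j^\ast)t_j\vp^{1/2}\|^2\\
&\le\frac c{n^2}\sum_{i,j=1}^n\bigl(\nu_j(x^\ast x)+\nu_j'(s_ixx^\ast s_i^\ast)\bigr)\\
&\le\frac cn\sum_{j=1}^n\nu_j(x^\ast x)+\frac cn\|x\|^2.
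\end{align*}
The last step uses $\sum_is_ixx^\ast s_i^\ast\le\|x\|^2$. The function $y\mapsto\|y\vp^{1/2}\|$ on $M$ is ultraweakly lower semicontinuous. Hence the weak-$\ast$ limit $\mu:=\lim_{\mathcal U}\frac cn\sum_{j=1}^n\nu_j$ has the required property.
\end{proof}

Fix $t\in\mathcal I$ and put $Q_g:=P_{t,gt}$. By \eqref{eq:sym},
\[Q_g(x)^\ast=P_{gt,t}(x^\ast),\qquad \alpha_g^{-1}(Q_g(x))=P_{g^{-1}t,t}(\alpha_g^{-1}(x)).\]
So the Claim, applied with $s=gt$ and with $s=g^{-1}t$, gives the two inequalities in \eqref{eq:rowcol} with the same $\mu$.
\end{proof}

The second lemma is the equivariant version of Haagerup's argument mentioned in the Introduction.

\begin{Lem}\label{Lem:criterion}
If the conclusion of Lemma \ref{Lem:estimate} holds, then there is a $\Gamma$-conditional expectation $N\to M$.
\end{Lem}
\begin{proof}
Quantities involving $\vp$ are computed in $M$, and those involving $\mu$ in $N$. Let $a\in M$. A decomposition $a=x+y$ in $N$ gives the decomposition $a=Q_g(x)+Q_g(y)$ in $M$. Thus \eqref{eq:rowcol} implies $K_t(\vp,g\vp;a)\le K_t(\mu,g\mu;a)$, and Lemma \ref{Lem:PW} yields
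\begin{equation}\label{eq:dom}
\sigma(\vp,g\vp;a)\le\sigma(\mu,g\mu;a)\qquad(a\in M,\ g\in\Gamma).
\end{equation}
Our first task is to achieve \eqref{eq:dom} with a \emph{state} $\mu$.

For finitely many $a_k\in M$ and $g_k\in\Gamma$, the formula
\[\xi\mapsto\sum_ka_k(U_{g_k}\xi)a_k^\ast\]
defines an operator $T$ on $L^2(M)$ and an operator $\hat T$ on $L^2(N\sd)$. The set of all such pairs $(T,\hat T)$ is a convex cone, closed under products and adjoints. Let $\mathcal S$ be the subcone of pairs in which both operators are self-adjoint.

Let $(T,\hat T)\in\mathcal S$. Since $T$ preserves the positive cone, it is the complexification of its restriction to the real span of that cone. A vector in the real span can be written as $\xi=\xi_+-\xi_-$ with orthogonal positive $\xi_\pm$, and then
\[|\ip{\xi,T\xi}|\le\ip{\xi_++\xi_-,T(\xi_++\xi_-)}.\]
The same applies to $\hat T$. Consequently
\begin{equation}\label{eq:norm}
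\|T\|=\sup_\vp\ip{\vp^{1/2},T\vp^{1/2}},\qquad\|\hat T\|=\sup_\mu\ip{\mu^{1/2},\hat T\mu^{1/2}},
\end{equation}
where $\vp$ runs over the normal states of $M$ and $\mu$ over the states of $N$. Summing \eqref{eq:dom} over the terms of $T$, we get $\|T\|\le c\|\hat T\|$. Applying this to $(T^n,\hat T^n)$ and taking $n$-th roots, we obtain
\begin{equation}\label{eq:one}
\|T\|\le\|\hat T\|.
\end{equation}

Now fix a normal state $\vp$ on $M$, and consider the function
\[\bigl((T,\hat T),\mu\bigr)\mapsto\ip{\mu^{1/2},\hat T\mu^{1/2}}-\ip{\vp^{1/2},T\vp^{1/2}}\]
on the product of $\mathcal S$ and the state space of $N$. It is affine in the first variable. By Lemma \ref{Lem:PW}, it is concave and upper semicontinuous in the second. By \eqref{eq:norm} and \eqref{eq:one}, its maximum over $\mu$ is nonnegative for each element of $\mathcal S$. Ky Fan's minimax theorem \cite{Fan} gives a single state $\mu$ at which it is nonnegative on all of $\mathcal S$. Testing on the sum of a single term and its adjoint shows that this state satisfies \eqref{eq:dom}.

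For a self-adjoint $h\in M$ and real $r\to0$, we have
\[\sigma(\mu,\mu;1+rh)=1+2r\mu(h)+O(r^2),\]
and likewise for $\vp$. So \eqref{eq:dom} forces $\mu|_M=\vp$. Since a decomposition in $M$ is also one in $N$, it follows that $K_t(\mu,g\mu;a)\le K_t(\vp,g\vp;a)$. Therefore equality holds in \eqref{eq:dom}. By polarization,
\[\ip{\vp^{1/2},a(U_g\vp^{1/2})b}=\ip{\mu^{1/2},a(U_g\mu^{1/2})b}\qquad(a,b\in M,\ g\in\Gamma).\]
Hence
\[V\colon a(U_g\vp^{1/2})b\mapsto a(U_g\mu^{1/2})b\]
extends to an isometric $M$-bimodule $\Gamma$-map on the closed span of the vectors on the left. This span is a $\Gamma$-invariant sub-bimodule, so it equals $zL^2(M)$ for a nonzero $\Gamma$-invariant central projection $z\in M$. Extend $V$ by zero on $(1-z)L^2(M)$. For $x\in N$, the operator $E_z(x):=V^\ast xV$ commutes with the right action of $M$, and so lies in $zM$. The map $E_z\colon N\to zM$ is completely positive and equivariant, and $E_z(a)=za$ for $a\in M$.

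If $\vp$ is supported under an invariant central projection, then $z$ lies under that projection. Thus a maximal orthogonal family of projections $z$ obtained in this way has sum $1$. The sum of the corresponding maps $E_z$ is the desired expectation.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:proj}]
Let $P\colon N\to M$ be a bounded $\Gamma$-projection. Write $1=p+q$ with central projections of $M$ such that $pM$ is finite and $qM$ is properly infinite. Both projections are $\Gamma$-invariant, and we ignore either one if it is zero. The center-valued trace $\tau$ of $pM$ commutes with all automorphisms. So
\[pNp\ni x\mapsto\tau(pP(x))\in p\cZ(M),\qquad qNq\ni x\mapsto qP(x)\in qM\]
are bounded $\Gamma$-projections. By Lemmas \ref{Lem:estimate} and \ref{Lem:criterion}, there are $\Gamma$-conditional expectations $E_p\colon pNp\to p\cZ(M)$ and $E_q\colon qNq\to qM$. For $x\in M'\cap N$, the element $E_q(qx)$ is central because $E_q$ is a bimodule map. Hence $x\mapsto E_p(px)+E_q(qx)$ is as required.
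\end{proof}

\section{Linear characterizations of amenable \Cs-dynamics}

\subsection{The characterizations}
We can now prove the main theorem.

\begin{Thm}\label{Thm:main}
Let $G$ be a locally compact group and let $(A,\alpha)$ be a $G$-\Cs-algebra. The following are equivalent.
\begin{enumerate}[\upshape(1)]
\item The action $\alpha$ is amenable; equivalently, it has the QAP.
\item The action $\alpha$ has the linear approximation property.
\item There is a bounded $G$-projection $L^\infty(G)\btimes A''_\alpha\to A''_\alpha$.
\item $\Hb(G,\IB(V,A''_\alpha))=0$ for every Banach $G$-module $V$.
\end{enumerate}
\end{Thm}
\begin{proof}
(1) $\Rightarrow$ (3): This holds by the definition of amenability.

(3) $\Rightarrow$ (1): The relative commutant of $A''_\alpha$ in $L^\infty(G)\btimes A''_\alpha$ contains $L^\infty(G)\btimes\cZ(A''_\alpha)$. Thus Theorem \ref{Thm:proj} verifies condition (2) of Theorem \ref{Thm:OS}.

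(3) $\Rightarrow$ (4): Let $P$ be a projection as in (3), and let $c\colon G\to\IB(V,A''_\alpha)$ be a bounded continuous cocycle. For $v\in V$, the function $F_v(h):=c(h)v$ defines an element of $L^\infty(G)\btimes A''_\alpha$. The identity $g\cdot c(g^{-1}h)=c(h)-c(g)$ gives $\ta_g(F_{g^{-1}v})=F_v-c(g)v$. Hence the bounded map $w(v):=-P(F_v)$ satisfies $g\cdot w-w=c(g)$.

(4) $\Rightarrow$ (3): Put $V:=(L^\infty(G)\btimes A''_\alpha)/A''_\alpha$. For $f\in P_c(G)$, the slice map $P_f:=\omega_f\otimes\id$ is a projection onto $A''_\alpha$. We have $g\cdot P_f=P_{g\ast f}$ and $\|P_f-P_{f'}\|\le\|f-f'\|_1$. So $c(g):=P_{g\ast f}-P_f$ is a bounded continuous cocycle with values in $\IB(V,A''_\alpha)$. Write $c(g)=g\cdot w-w$, and regard $w$ as a map on $L^\infty(G)\btimes A''_\alpha$ vanishing on $A''_\alpha$. Then $P_f-w$ is a bounded $G$-projection.

(1) $\Rightarrow$ (2): For a QAP net $(\xi_i)$, put $\Theta_i(F):=\ip{\xi_i,F\xi_i}$. These maps are contractive and compactly supported, and $\Theta_i(a)\to a$ in norm. Since $\alpha_g(\Theta_i(F))=\ip{\ta_g\xi_i,(\ta_gF)\ta_g\xi_i}$, we also have
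\[\|\alpha_g\circ\Theta_i-\Theta_i\circ\ta_g\|\le2\|\ta_g\xi_i-\xi_i\|\to0.\]

(2) $\Rightarrow$ (1): Let $(\Theta_i)$ be as in Definition \ref{Def:LAP}. We first make these maps linear over $Z:=\cZ(A\sd)$. Write $Z=C(Y)$, and put
\[B_0:=Z\otimes A=C(Y,A),\qquad B:=\Cb(G,B_0)\supset B_0.\]
Both algebras carry the diagonal actions, which may be discontinuous. Let $\pi\colon B_0\to A\sd$ be the equivariant $\ast$-homomorphism given by $\pi(z\otimes a)=za$.

For $F\in B$ and $y\in Y$, let $F_y\in\Cb(G,A)$ be the function $h\mapsto F(h)(y)$. Put
\[\hat\Theta_i(F)(y):=\Theta_i(F_y).\]
By (b), we have $\|\Theta_i(F')\|\le\|\Theta_i\|\sup_{h\in K_i}\|F'(h)\|$ for $F'\in\Cb(G,A)$. The compact set $F(K_i)\subset C(Y,A)$ is equicontinuous, so $\hat\Theta_i(F)$ is continuous on $Y$. Thus $\hat\Theta_i\colon B\to B_0$ is a linear map with
\[\|\hat\Theta_i\|\le\|\Theta_i\|,\qquad\hat\Theta_i(z\otimes a)=z\otimes\Theta_i(a).\]
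Moreover,
\[\bigl(g\hat\Theta_i(F)-\hat\Theta_i(gF)\bigr)(y)=(\alpha_g\circ\Theta_i-\Theta_i\circ\ta_g)(F_{g^{-1}y}),\]
which tends to zero uniformly in $y$ by (d). Therefore, by (a) and (c), a point-ultraweak cluster point of $(\pi\circ\hat\Theta_i)$ is a bounded $G$-map $\Psi\colon B\to A\sd$ extending $\pi$.

Let $\bar\Psi\colon B\sd\to A\sd$ be the normal extension of $\Psi$. Its restriction $\bar\pi$ to $B_0\sd\subset B\sd$ is a surjective normal $\ast$-homomorphism. The support $p\in\cZ(B_0\sd)$ of $\bar\pi$ is $G$-invariant, and $\bar\pi$ maps $M:=pB_0\sd$ isomorphically onto $A\sd$. With $N:=pB\sd p$, the map $(\bar\pi|_M)^{-1}\circ\bar\Psi|_N$ is a bounded $G$-projection $N\to M$. Theorem \ref{Thm:proj} gives a $G$-conditional expectation $E\colon M'\cap N\to\cZ(M)$.

The algebra $\Cb(G,Z)$ acts on $B$ by central multipliers. This gives a unital equivariant $\ast$-homomorphism $j\colon\Cb(G,Z)\to\cZ(B\sd)$. Define a unital completely positive $G$-map by
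\[\Phi\colon\Cb(G,Z)\to Z,\qquad\Phi(d):=\bar\pi\bigl(E(j(d)p)\bigr).\]
Let $z\in Z$, and let $(u_\lambda)$ be an approximate unit of $A$. Then $j(z)p=\lim_\lambda(z\otimes u_\lambda)p$ ultraweakly. This element belongs to $\cZ(M)$, and its image under $\bar\pi$ is $z$. Hence $\Phi|_Z=\id_Z$.

Finally, fix $f\in P_c(G)$ and define
\[R\colon L^\infty(G)\btimes Z\to\Cb(G,Z),\qquad R(F)(h):=(\omega_{h\ast f}\otimes\id)(F).\]
The function $R(F)$ is norm continuous because $h\mapsto h\ast f$ is continuous in $L^1(G)$. The map $R$ is completely positive, equivariant, and the identity on $Z$. So $\Phi\circ R$ verifies condition (3) of Theorem \ref{Thm:OS}.
\end{proof}

\subsection{Consequences}
Amenability is known to pass to ranges of equivariant conditional expectations (\cite{OS}, Proposition 3.7). It in fact passes to arbitrary linear retracts.

\begin{Cor}\label{Cor:retract}
Let $(A,\alpha)$ and $(B,\beta)$ be $G$-\Cs-algebras, with $\beta$ amenable. Assume that there are bounded $G$-maps $S\colon A\to B$ and $T\colon B\to A\sd$ such that $T\circ S$ is the canonical embedding. Then $\alpha$ is amenable. In particular, if two $G$-\Cs-algebras are equivariantly isomorphic as Banach spaces and one is amenable, then so is the other.
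\end{Cor}
\begin{proof}
Being bounded and equivariant, the adjoints of $T$ and $S$ restrict to $G$-maps $A^\ast_{\mathrm c}\to B^\ast_{\mathrm c}\to A^\ast_{\mathrm c}$. Their composite is the identity. By duality, $A''_\alpha$ is a retract of $B''_\beta$ as a Banach $G$-module. Hence $\IB(V,A''_\alpha)$ is a retract of $\IB(V,B''_\beta)$ for every $V$, and condition (4) of Theorem \ref{Thm:main} passes from $\beta$ to $\alpha$.
\end{proof}

Let $\Clu(G)$ be the algebra of bounded continuous functions on $G$ on which left translation is norm continuous. The group $G$ is exact if and only if its action on $\Clu(G)$ is amenable (\cite{OS}, Section 2.5 and Corollary 3.6). For exact groups, the net in Definition \ref{Def:LAP} can be replaced by a single map.

\begin{Cor}\label{Cor:exact}
If $G$ is exact, then an action $\alpha$ on $A$ is amenable if and only if there is a bounded $G$-map $\Clu(G)\otimes A\to A\sd$ sending $1\otimes a$ to $a$ for all $a\in A$. This equivalence fails for every non-exact group.
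\end{Cor}
\begin{proof}
If $\alpha$ is amenable, restrict a point-ultraweak cluster point of $(\Theta_i)$ to $\Clu(G)\otimes A\subset\Cb(G,A)$.

For the converse, let $(\xi_i)$ be a QAP net for $\Clu(G)$. By Lemma 2.12 of \cite{OS}, $A$ has an approximate unit $(e_j)$ with $\|\alpha_g(e_j)-e_j\|\to0$ uniformly on compact sets. Then $(\xi_i\otimes e_j)$ is a QAP net for $\Clu(G)\otimes A$, and Corollary \ref{Cor:retract} applies.

If $G$ is not exact, then the action on $A=\Clu(G)$ is not amenable, while multiplication is a map of the stated kind.
\end{proof}

For $A=\IC$ and discrete $G$, condition (a) in Definition \ref{Def:LAP} is superfluous, as one sees by normalizing $|\Theta_i|\in\ell^1(G)$. For noncommutative algebras it is indispensable.

\begin{Exm}\label{Exm:unbounded}
Let $G$ be the free group of rank two, with word length $|\cdot|$. Let $\alpha=\operatorname{Ad}\lambda$ on $A=\mathbb K(\ell^2(G))$. Since $\cZ(A\sd)=\IC$, this action is not amenable. We construct a sequence satisfying (b), (c), and (d).

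By weak amenability of $G$ \cite{DH}, there are finitely supported functions $\psi_n\to1$ (pointwise) whose Schur multipliers $S_n([x_{k,l}]):=[\psi_n(k^{-1}l)x_{k,l}]$ are uniformly bounded. Define
\[\Lambda_n\colon\ell^\infty(G,A)\to\IB(\ell^2(G)),\qquad\Lambda_n(F)_{k,l}:=\psi_n(k^{-1}l)F(k)_{k,l}.\]
This is a $G$-map extending $S_n|_A$. Splitting the matrix according to the value of $k^{-1}l$ shows that $\|\Lambda_n\|\le\|\psi_n\|_1$.

Put $r_n:=n(1+\|\psi_n\|_1)$, and let $d_n$ be the finite rank diagonal operator with entries $\max\{0,1-|k|/r_n\}$. Then $\Theta_n(F):=d_n\Lambda_n(F)$ belongs to $A$ and depends only on the restriction of $F$ to a finite ball. We have $\Theta_n(a)=d_nS_n(a)\to a$ in norm for $a\in A$, and
\[\|\alpha_g\circ\Theta_n-\Theta_n\circ\ta_g\|\le\|\alpha_g(d_n)-d_n\|\,\|\Lambda_n\|\le|g|/n.\]
\end{Exm}

\section{Characterizations through commuting central sequences}\label{Sec:comm}

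An amenable action need not be amenable on the center of the algebra, as the examples on simple \Cs-algebras in \cite{OS} show. Nevertheless, the elements that witness amenability can be made to commute asymptotically with one another. For $\xi\in C_c(G,A)$, define
\[\Phi_\xi\colon\Cb(G)\to A,\qquad\Phi_\xi(f):=\ip{\xi,f\xi}.\]
If $\|\xi\|\le1$ and $\|f\|\le1$, then the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:comm}
\|[\Phi_\xi(f),b]\|\le\|[\xi,b]\|+\|[\xi,b^\ast]\|\qquad(b\in A).
\end{equation}
We combine the classical fact that averages of independent observables almost commute with the disjoint translation trick from the proof of Theorem 3.2 in \cite{OS}.

\begin{Thm}\label{Thm:commQAP}
Every amenable $G$-\Cs-algebra has a QAP net $(\xi_i)$ such that
\[\sup\bigl\{\|[\Phi_{\xi_i}(f),\Phi_{\xi_i}(f')]\|:f,f'\in\Cb(G),\ \|f\|,\|f'\|\le1\bigr\}\to0.\]
\end{Thm}
\begin{proof}
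If $G$ is compact, take the constant functions $m(G)^{-1/2}e_j$, where $(e_j)$ is a $G$-invariant approximate unit. So assume that $G$ is not compact. Fix a finite set $E\subset A$, a compact set $K\subset G$ containing the identity, $\ve>0$, and an integer $n>1/\ve$. Call $\eta\in C_c(G,A)$ \emph{good} if $\|\eta\|\le1$ and
\[\|a-\ip{\eta,\eta}a\|<\ve,\quad\|[\eta,a]\|<\ve,\quad\|\ta_g\eta-\eta\|<\ve\qquad(a\in E,\ g\in K).\]

For $\eta\in C_c(G,A)$, the set $\Omega(\eta):=\{\Phi_\eta(f):\|f\|\le1\}$ is closed under adjoints. It is also totally bounded, since it lies in a multiple of the closed absolutely convex hull of the compact set $\{\eta(g)^\ast\eta(g):g\in G\}$. Using the QAP, we can therefore choose good vectors $\eta_1,\dots,\eta_n$ one after another so that $\|[\eta_k,b]\|<\ve$ for all $b\in\Omega(\eta_j)$ and $j<k$. By \eqref{eq:comm},
\begin{equation}\label{eq:indep}
\|[b,b']\|<2\ve\qquad(b\in\Omega(\eta_j),\ b'\in\Omega(\eta_k),\ j\ne k).
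\end{equation}

Choose $t_1,\dots,t_n\in G$ so that the compact sets $K\operatorname{supp}(\eta_k)t_k^{-1}$ are pairwise disjoint, and put
\[\xi(g):=n^{-1/2}\sum_{k=1}^n\Delta(t_k)^{1/2}\eta_k(gt_k).\]
The normalized right translations preserve the inner product, and commute with $\ta$ and with the bimodule operations. By disjointness, the inner squares of $\xi$, $[\xi,a]$, and $\ta_g\xi-\xi$ (for $g\in K$) are the averages of the corresponding inner squares for the $\eta_k$. Hence $\xi$ is good. For the same reason,
\[\Phi_\xi(f)=\frac1n\sum_{k=1}^n\Phi_{\eta_k}\bigl(f(\,\cdot\,t_k^{-1})\bigr).\]
Expand the commutator of two such averages, for $\|f\|,\|f'\|\le1$. The $n$ diagonal terms contribute at most $2/n$, and the others at most $2\ve$ by \eqref{eq:indep}. So $\|[\Phi_\xi(f),\Phi_\xi(f')]\|<4\ve$.
\end{proof}

Put $A^\infty:=\ell^\infty(\mathbb N,A)/c_0(\mathbb N,A)$. Kirchberg's central sequence algebra is the quotient of $A^\infty\cap A'$ by the annihilator of $A$. As in Section 4 of \cite{OS}, we denote by $F_{\infty,\alpha}(A)$ the subalgebra of its elements on which $G$ acts continuously. Let $\fS(C)$ denote the state space of a unital \Cs-algebra $C$. The following strengthens Proposition 4.1 and Theorem 4.4 of \cite{OS}.

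\begin{Thm}\label{Thm:central}
Let $G$ be second countable and let $(A,\alpha)$ be a separable $G$-\Cs-algebra.
\begin{enumerate}[\upshape(1)]
\item If $\alpha$ is amenable, then for every unital $G$-\Cs-algebra $(C,\gamma)$ there is a unital equivariant $\ast$-homomorphism $C(\fS(C))\to F_{\infty,\alpha}(A)$.
\item Assume that $G$ is exact. Then $X:=\fS(\Clu(G))$ is an amenable compact $G$-space, and $\alpha$ is amenable if and only if there is a unital equivariant $\ast$-homomorphism $C(X)\to F_{\infty,\alpha}(A)$.
\end{enumerate}
\end{Thm}
\begin{proof}
(1): By the countability assumptions, the net in Theorem \ref{Thm:commQAP} can be taken to be a sequence $(\xi_n)$. Fix $\vp\in\fS(C)$, and put $f_c(g):=\vp(\gamma_g^{-1}(c))$ for $c\in C$. As in the proof of Proposition 4.1 in \cite{OS}, let $\Phi(c)$ be the class of the sequence $(\Phi_{\xi_n}(f_c))_n$. This sequence is central by \eqref{eq:comm}. The map $\Phi$ is completely positive, and it is unital because $\ip{\xi_n,\xi_n}\to1$ strictly. It is equivariant because $c\mapsto f_c$ is equivariant and $\|\ta_g\xi_n-\xi_n\|\to0$. In particular it takes values in $F_{\infty,\alpha}(A)$.

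By the choice of $(\xi_n)$, the elements of the self-adjoint set $\Phi(C)$ commute. They generate a unital $G$-invariant subalgebra $C(Y)\subset F_{\infty,\alpha}(A)$. The map $Y\to\fS(C)$ given by $y\mapsto\Phi(\cdot)(y)$ is continuous and equivariant. Composition with it is the required $\ast$-homomorphism.

(2): By Proposition 3.5 of \cite{OS}, an amenable action induces a topologically amenable action on the state space. So $X$ is amenable, and the `only if' part follows from (1). Conversely, there are positive type functions $k_n\in C_c(G,C(X))$ converging to $1$ uniformly on compact sets (\cite{OS}, Theorem 2.3). Their images under a unital equivariant $\ast$-homomorphism have the same properties in $F_{\infty,\alpha}(A)$. By the implication (4) $\Rightarrow$ (1) of Theorem 4.4 in \cite{OS}, this makes $\alpha$ amenable.
\end{proof}

Exactness is needed in (2), since a non-exact group has no amenable action on a nonempty compact space.

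\begin{thebibliography}{99}
\bibitem{AD79} C.~Anantharaman-Delaroche, \emph{Action moyennable d'un groupe localement compact sur une alg\`ebre de von Neumann}, Math. Scand. 45 (1979), 289--304.
\bibitem{AD82} C.~Anantharaman-Delaroche, \emph{Action moyennable d'un groupe localement compact sur une alg\`ebre de von Neumann II}, Math. Scand. 50 (1982), 251--268.
\bibitem{AD87} C.~Anantharaman-Delaroche, \emph{Syst\`emes dynamiques non commutatifs et moyennabilit\'e}, Math. Ann. 279 (1987), 297--315.
\bibitem{BMO} J.~Bannon, A.~Marrakchi, N.~Ozawa, \emph{Full factors and co-amenable inclusions}, Comm. Math. Phys. 378 (2020), 1107--1121.
\bibitem{BC} A.~Bearden, J.~Crann, \emph{Amenable dynamical systems over locally compact groups}, Ergodic Theory Dynam. Systems 42 (2022), 2468--2508.
\bibitem{BC2} A.~Bearden, J.~Crann, \emph{A weak expectation property for operator modules, injectivity and amenable actions}, arXiv:2009.05690.
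\bibitem{BNNW} J.~Brodzki, G.~A.~Niblo, P.~Nowak, N.~Wright, \emph{Amenable actions, invariant means and bounded cohomology}, arXiv:1004.0295.
\bibitem{BM} M.~Burger, N.~Monod, \emph{Continuous bounded cohomology and applications to rigidity theory}, Geom. Funct. Anal. 12 (2002), 219--280.
\bibitem{BEW} A.~Buss, S.~Echterhoff, R.~Willett, \emph{Amenability and weak containment for actions of locally compact groups on \Cs-algebras}, arXiv:2003.03469.
\bibitem{BF} A.~Buss, D.~Ferraro, \emph{Characterizations of amenability for noncommutative dynamical systems and Fell bundles}, arXiv:2510.15581.
\bibitem{CS94} E.~Christensen, A.~M.~Sinclair, \emph{On von Neumann algebras which are complemented subspaces of $B(H)$}, J. Funct. Anal. 122 (1994), 91--102.
\bibitem{CS95} E.~Christensen, A.~M.~Sinclair, \emph{Module mappings into von Neumann algebras and injectivity}, Proc. London Math. Soc. 71 (1995), 618--640.
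\bibitem{DH} J.~De Canni\`ere, U.~Haagerup, \emph{Multipliers of the Fourier algebras of some simple Lie groups and their discrete subgroups}, Amer. J. Math. 107 (1985), 455--500.
\bibitem{EN} R.~Exel, C.-K.~Ng, \emph{Approximation property of \Cs-algebraic bundles}, Math. Proc. Cambridge Philos. Soc. 132 (2002), 509--522.
\bibitem{Fan} K.~Fan, \emph{Minimax theorems}, Proc. Nat. Acad. Sci. U.S.A. 39 (1953), 42--47.
\bibitem{Fu} Z.~Fu, \emph{An approximate-diagonal characterization of amenable actions on \Cs-algebras}, arXiv:2610.30821.
\bibitem{H75} U.~Haagerup, \emph{The standard form of von Neumann algebras}, Math. Scand. 37 (1975), 271--283.
\bibitem{H85} U.~Haagerup, \emph{The Grothendieck inequality for bilinear forms on \Cs-algebras}, Adv. Math. 56 (1985), 93--116.
\bibitem{Ik} A.~Ikunishi, \emph{The W$^\ast$-dynamical system associated with a \Cs-dynamical system, and unbounded derivations}, J. Funct. Anal. 79 (1988), 1--8.
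\bibitem{Joh} B.~E.~Johnson, \emph{Cohomology in Banach algebras}, Mem. Amer. Math. Soc. 127 (1972).
\bibitem{Kos} H.~Kosaki, \emph{Interpolation theory and the Wigner--Yanase--Dyson--Lieb concavity}, Comm. Math. Phys. 87 (1982), 315--329.
\bibitem{Mon} N.~Monod, \emph{A note on topological amenability}, arXiv:1004.0199.
\bibitem{OS} N.~Ozawa, Y.~Suzuki, \emph{On characterizations of amenable \Cs-dynamical systems and new examples}, Selecta Math. (N.S.) 27 (2021), Paper No.~92; arXiv:2011.03420.
\bibitem{Pis95} G.~Pisier, \emph{Projections from a von Neumann algebra onto a subalgebra}, Bull. Soc. Math. France 123 (1995), 139--153.
\bibitem{Pis20} G.~Pisier, \emph{Tensor products of \Cs-algebras and operator spaces}, Cambridge University Press, 2020.
\bibitem{PW} W.~Pusz, S.~L.~Woronowicz, \emph{Functional calculus for sesquilinear forms and the purification map}, Rep. Math. Phys. 8 (1975), 159--170.
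\end{thebibliography}
\end{document}
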